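\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\co}{\chi^{\mathrm{orb}}}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{The Euler Characteristic of Moduli Spaces\\ of Non-Orientable Surfaces and Real Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the ordinary Euler characteristic of the mapping class group of every non-orientable surface with marked points, and the Lefschetz number of complex conjugation on every moduli space $\M_{g,n}$, in both cases equivariantly under permutations of the points. This gives the Euler characteristic of each component of the moduli space of real curves, for which only the orbifold version was available in general. The method is the reduction to cyclic quotient orbifolds that is used to count unsensed maps. We then find the asymptotics of these numbers. They show that the rational cohomology of the mapping class group of the closed non-orientable surface of genus $g$ is super-exponentially large for odd $g$ and for almost all even $g$. With one or more marked points this holds for all large $g$.
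\end{abstract}

\section*{Introduction}

In this paper a surface $X$ is a closed connected $2$-manifold. We write $X_g^+$ for the orientable surface of genus $g$ and $X_g^-$ for the surface with $g$ crosscaps, so that $\chi(X_g^+)=2-2g$ and $\chi(X_g^-)=2-g$. Mark $n>\chi(X)$ points on $X$. The mapping class group $\Gamma(X,n)$ consists of the isotopy classes of all homeomorphisms preserving the set of marked points, including those that reverse orientation. Its pure subgroup $P\Gamma(X,n)$ fixes each marked point, and we put $\Gamma(X)=\Gamma(X,0)$. These groups have the rational cohomology of the corresponding moduli spaces of hyperbolic surfaces. They also describe real algebraic curves. Take a real curve of genus $g\ge2$ with $k$ ovals, divide its complexification by conjugation and glue a disk to each oval. We get a surface $X$ with $\chi(X)=k+1-g$, and the component of the moduli space of real curves that contains our curve is the quotient of a cell by a proper action of $\Gamma(X,k)$ \cite{SS,GHJ}.

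Such a group $G$ has two Euler characteristics. The ordinary one is the integer $e(G)=\sum_i(-1)^i\dim H^i(G;\Q)$. The orbifold one is the rational number $\co(G)=e(G')/[G:G']$, where $G'$ is a torsion-free subgroup of finite index. The first gives a lower bound for the sum of the Betti numbers of the moduli space, but it is harder to find, since every element of finite order contributes to it. Our aim is to compute it for all the groups above.

For the moduli space $\M_g$ of complex curves both numbers were found by Harer and Zagier \cite{HZ}, who deduced that its cohomology grows super-exponentially. Marked points were added by Bini and Harer \cite{BH}. The action of the symmetric group was taken into account by Getzler \cite{Get0,Get1} in genus $0$ and $1$ and by Gorsky \cite{Gor} in higher genus. For non-orientable surfaces and real curves, Goulden, Harer and Jackson \cite{GHJ} computed the orbifold Euler characteristic; recent work on a refinement of it can be found in \cite{CGGO}. It vanishes for $\Gamma(X_g^-)$ whenever $g$ is even. Wahl \cite{Wahl} proved that the stable rational cohomology of these groups is a polynomial algebra with one generator in each degree $4i$. We know of no general formula for the ordinary Euler characteristic in the non-orientable or real case. The Lefschetz number of conjugation on $\M_{g,n}$ can be read off when the cohomology or the motivic Euler characteristic is known, which at present requires small genus (see \cite{BCPS}).

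We take our method from the enumeration of maps. Liskovets \cite{Lis} and Mednykh and Nedela \cite{MN} counted sensed maps by summing over cyclic quotient orbifolds, each taken as many times as there are epimorphisms from its fundamental group onto the cyclic group. Krasko and Omelchenko \cite{KO}, building on \cite{BMN}, extended this to unsensed maps of a given genus. They admit orbifolds with boundary and with crosscaps, and they separate orientable from non-orientable coverings by a sign condition on the epimorphisms. We keep this scheme and replace the number of quotient maps on an orbifold by the orbifold Euler characteristic of its moduli space. For orientation-preserving symmetries this is the argument of \cite{HZ,Gor}, which rests on a formula of Brown \cite{Br82}. The remaining symmetries require a sum over all distributions of handles, crosscaps and boundary circles. We show that this sum collapses to a single Bernoulli number.

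The resulting closed formulas are given in Theorem \ref{th:small} for $\chi(X)\ge0$ and in Theorem \ref{th:main} for $\chi(X)<0$. From them we derive (Theorem \ref{th:asym})
\[
e(\Gamma(X_g^-))=
\begin{cases}
(-1)^{(g-1)/2}\,\dfrac{(g-3)!}{2\pi^{g-1}}\,(1+o(1)), & g\text{ odd},\\[3mm]
-\dfrac{(g/2-2)!\,e^{\sqrt{\pi g}/2}}{2\pi^{g/2}}
\Bigl(\cos\Bigl(\dfrac{\sqrt{\pi g}}2+\dfrac\pi8-\dfrac{\pi g}4\Bigr)+O(g^{-1/2})\Bigr), & g\text{ even}.
\end{cases}
\]
An oscillation of this form was found by Borinsky \cite{Bor} for Kontsevich's graph complexes, and we borrow from him the idea of writing the alternating sum as an integral. It follows that the stable classes form a vanishing part of the cohomology for odd $g$ and for almost all even $g$ (Corollary \ref{cor:betti}). Finally, we show that the Euler characteristic of the real locus of $\M_g$ grows factorially for even $g$, but only like $2^{g/2}/g$ for odd $g$ (Theorem \ref{th:real}).

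\section{The basic principles of computing the Euler characteristic}

We treat all numbers of marked points at once. Let $p_i$ be the power sum symmetric function of degree $i$. For a permutation $\pi$, let $p_\pi$ be the product of the $p_i$ over its cycle lengths. Put
\[
\E(X)=\sum_{n>\chi(X)}\frac1{n!}\sum_{\pi\in S_n}\sum_i(-1)^i\tr\bigl(\pi\mid H^i(P\Gamma(X,n);\Q)\bigr)\,p_\pi .
\]
The coefficient of the Schur function $s_\lambda$ in $\E(X)$ is the Euler characteristic of $\Gamma(X,n)$ with coefficients in the irreducible $S_n$-module $V_\lambda$. In particular,
\begin{equation}\label{eq:spec}
e(P\Gamma(X,n))=n!\,[p_1^n]\,\E(X),\qquad e(\Gamma(X,n))=[y^n]\,\E(X)\big|_{p_i=y^i}.
\end{equation}

Let $\T$ be the Teichm\"uller space of hyperbolic structures on $X$ with cusps at the marked points, and let $\Gamma=\Gamma(X,n)$. We use the following standard facts, which hold with or without orientability \cite{MS,SS}. The space $\T$ is a cell with Fenchel--Nielsen coordinates. The group $\Gamma$ is virtually torsion-free and acts smoothly and properly, and the stabilizer of a point is its isometry group. For $\sigma\in\Gamma$ of finite order, the fixed set $\T^\sigma$ is the Teichm\"uller space of the quotient orbifold, and so is again a cell.

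We need a cocompact replacement for $\T$. In the orientation-preserving case it is provided by \cite{JW}.

\begin{lemma}\label{lem:model}
There is a $\Gamma$-complex $Y$ with finitely many orbits of cells, whose cell stabilizers are finite and fix their cells pointwise, such that $Y^\sigma$ is contractible for every $\sigma$ of finite order.
\end{lemma}

\begin{proof}
Take $\delta>0$ so small that primitive closed geodesics shorter than $\delta$ are always simple and disjoint. Let $\eta$ be a smooth function on $(0,\infty)$ that vanishes on $[\delta,\infty)$, has negative derivative on $(0,\delta)$ and tends to infinity at $0$. Put $f=\sum_c\eta(\ell_c)$, where $\ell_c$ runs over the lengths of primitive closed geodesics. The sum is locally finite, so $f$ is a smooth invariant function on $\T$. The lengths that contribute to it belong to one system of Fenchel--Nielsen coordinates, so $df\ne0$ wherever $f>0$. By Mumford's compactness theorem $f$ is proper on $\T/\Gamma$. Hence $Y=\{f\le1\}$ is a cocompact manifold with boundary, and the gradient flow of $f$ in an invariant metric retracts $\T$ onto $Y$ equivariantly. It remains to triangulate $Y$ equivariantly \cite{Ill}.
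\end{proof}

The role of Burnside's lemma is now played by Brown's formula \cite{Br82}, in the following form. We write $C(\sigma)$ for the centralizer of $\sigma$, and $p_\sigma$ for the monomial of the permutation it induces on the marked points.

\begin{proposition}\label{prop:brown}
We have $\E(X)=\sum_n\sum_\sigma\co(C(\sigma))\,p_\sigma$, where $\sigma$ runs over the conjugacy classes of elements of finite order in $\Gamma(X,n)$.
\end{proposition}

\begin{proof}
Let $V$ be a finite-dimensional rational $\Gamma$-module. The equivariant cochains of $Y$ compute $H^*(\Gamma;V)$, so
\[
\sum_i(-1)^i\dim H^i(\Gamma;V)=\sum_{c\bmod\Gamma}(-1)^{\dim c}\dim V^{\Gamma_c}
=\sum_{c\bmod\Gamma}\frac{(-1)^{\dim c}}{|\Gamma_c|}\sum_{\sigma\in\Gamma_c}\tr(\sigma\mid V).
\]
This is a sum over the orbits of pairs $(c,\sigma)$ with $c\subset Y^\sigma$, each weighted by the inverse order of its stabilizer. Group the terms by the class of $\sigma$. The coefficient of $\tr(\sigma\mid V)$ becomes the sum of $(-1)^{\dim c}/|C(\sigma)_c|$ over the $C(\sigma)$-orbits of cells of $Y^\sigma$. Since $Y^\sigma$ is contractible, this sum is $\co(C(\sigma))$ \cite[Ch.~IX]{BrBook}. Now take $V=V_\lambda$ and use $\sum_\lambda\tr(\sigma\mid V_\lambda)s_\lambda=p_\sigma$.
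\end{proof}

As an illustration, consider $\Gamma(X_3^-)\cong GL_2(\Z)$ \cite{BC}. It has seven classes of elements of finite order: $I$, $-I$, two classes of reflections, and rotations of orders $3$, $4$ and $6$. Proposition \ref{prop:brown} gives
\[
e(\Gamma(X_3^-))=-\tfrac1{24}-\tfrac1{24}+\tfrac14+\tfrac14+\tfrac16+\tfrac14+\tfrac16=1 .
\]
The seven quotients of $X_3^-$ are the surface itself, a disk with branch indices $[2,2,2]$, an annulus and a M\"obius band with $[2]$, a projective plane with $[3,3]$, and disks with $[2,4]$ and $[2,3]$. These are exactly the orbifolds listed for Euler characteristic $-1$ in \cite[Table~1]{KO}. In the next section we recover each term from its orbifold, with no knowledge of the group.

\section{Formulas for orientable and non-orientable surfaces}

Let $\sigma$ be a homeomorphism of $X$ of order $l$. A point stabilizer in $\langle\sigma\rangle$ is a group of rotations or is generated by a reflection. So $O=X/\langle\sigma\rangle$ is an orbifold with $h\ge0$ mirror circles, $r\ge0$ interior branch points of indices $m_1,\dots,m_r\ge2$, and no corners. Let $S$ be the surface obtained by collapsing each mirror circle to a point, and put
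\[
\gamma=2-\chi(S),\qquad j=\gamma+h-1 .
\]
The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
-\chi(X)=-l\chi(O)=l\Bigl(j-1+\sum_{i=1}^r\Bigl(1-\frac1{m_i}\Bigr)\Bigr).
\end{equation}

The group $\pi_1(O)$ has generators $x_1,\dots,x_r$, $e_1,\dots,e_h$, $c_1,\dots,c_h$, $a_1,\dots,a_\gamma$ and relations
\[
x_i^{m_i}=c_k^2=[c_k,e_k]=1,\qquad x_1\cdots x_r\,e_1\cdots e_h\,W=1 .
\]
Here $W=[a_1,a_2]\cdots[a_{\gamma-1},a_\gamma]$ if $S$ is orientable and $W=a_1^2\cdots a_\gamma^2$ if it is not. The \emph{sign} of the $c_k$ is $-1$, as is the sign of the $a_k$ for non-orientable $S$. All other generators have sign $+1$. We call $O$ \emph{admissible} if some generator has sign $-1$, that is, if $h\ge1$ or $S$ is non-orientable.

A homomorphism $\theta\colon\pi_1(O)\to\Z_l$ is \emph{order-preserving} if $\theta(x_i)$ has order $m_i$ and $\theta(c_k)$ has order $2$. Coverings of $O$ by a surface with a chosen generator of the deck group $\Z_l$ correspond to order-preserving epimorphisms. We denote their number by $\Epi(O,\Z_l)$. If $O$ is not admissible, the covering surface is orientable and $\sigma$ preserves orientation. If $O$ is admissible, the covering surface is orientable exactly when the sign factors through $\theta$. This means that $l$ is even and each $x\in\pi_1(O)$ has sign $(-1)^{\theta(x)}$, and in that case $\sigma$ reverses orientation. Let $\Epi^+(O,\Z_l)$ count these \emph{sign-preserving} epimorphisms.

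An invariant set of marked points of $X$ projects to a finite set $D\subset O$. A point of $D$ lifts to a cycle of length $l$ if it is in general position, $l/2$ if it lies on a mirror, and $l/m_i$ if it is the $i$th branch point. Let $p_D$ be the product of the corresponding power sums. Let $\Gamma(O,D)$ be the group of isotopy classes of homeomorphisms of $O$ that preserve $D$ and the branch indices. Define the \emph{weight} of $O$ by
\[
w_l(O)=\sum_D\co(\Gamma(O,D))\,p_D ,
\]
where $D$ runs over the topological types of finite subsets with $\deg p_D>l\chi(O)$.

For an orientable surface we single out the orientation-reversing elements. Let $\kappa$ denote complex conjugation on the coarse moduli space $\M_{g,n}$, and put
\[
R_g=\sum_{n>2-2g}\frac1{n!}\sum_{\pi\in S_n}\sum_i(-1)^i\tr\bigl(\kappa\pi\mid H^i(\M_{g,n};\Q)\bigr)\,p_\pi .
\]
Let $G_g$ be the same series with $\kappa$ omitted; it is computed in \cite{Get0,Get1,Gor}. The cohomology of $P\Gamma(X_g^+,n)$ is the $\kappa$-invariant part of that of $\M_{g,n}$, so
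\begin{equation}\label{eq:orient}
\E(X_g^+)=\tfrac12(G_g+R_g).
\end{equation}
For $g\ge2$ the constant term of $R_g$ is the Lefschetz number of $\kappa$ on $\M_g$. It equals the Euler characteristic $\chi(\M_g(\R))$ of the fixed set.

\begin{theorem}\label{th:reduction}
With $O$ running over admissible orbifolds,
\begin{align}
R_g&=\sum_{l\ge1}\frac1l\sum_{2l\chi(O)=2-2g}\Epi^+(O,\Z_{2l})\,w_{2l}(O),\label{eq:redR}\\
\E(X_g^-)&=\sum_{l\ge1}\frac1l\sum_{l\chi(O)=2-g}\Epi(O,\Z_l)\,w_l(O)-\frac12R_{g/2},\label{eq:redE}
\end{align}
where $R_{g/2}$ is understood to be $0$ for odd $g$.
\end{theorem}

\begin{proof}
Every $\sigma\in\Gamma(X,n)$ of order $l$ is realized by an isometry, and so determines a triple $(O,D,\theta)$. Type-preserving isomorphisms between the fundamental groups of hyperbolic $2$-orbifolds of finite area are induced by homeomorphisms, unique up to isotopy \cite{MS,ZVC}. Hence the conjugacy classes with a given $(O,D)$ correspond to the orbits of $\Gamma(O,D)$ on the epimorphisms $\theta$ with covering surface $X$, and there is an exact sequence
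\[
1\to\Z_l\to C(\sigma)\to\mathrm{Stab}(\theta)\to1 .
\]
Thus $\co(C(\sigma))$ is $\co(\Gamma(O,D))/l$ times the size of the orbit of $\theta$. Summing over the orbits and over $D$, we see that each epimorphism contributes $w_l(O)/l$ to Proposition \ref{prop:brown}.

Let $X=X_g^+$. Twist the modules $V_\lambda$ in the proof of that proposition by the orientation character. The left side becomes $\frac12(G_g-R_g)$, and the terms of the orientation-reversing classes change sign. Comparing with \eqref{eq:orient}, we find that these classes contribute $\frac12R_g$ to $\E(X_g^+)$. This proves \eqref{eq:redR}. The double sum in \eqref{eq:redE} collects all coverings of admissible orbifolds by surfaces of Euler characteristic $2-g$. The orientable ones contribute $\frac12R_{g/2}$, and the others contribute $\E(X_g^-)$.
\end{proof}

\section{Orbifolds, their weights and the numbers of their coverings}

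To use Theorem \ref{th:reduction} we need the weights and the numbers of epimorphisms. We start with the weights. Define the Bernoulli numbers by $x/(e^x-1)=\sum_jB_jx^j/j!$, so that $B_1=-1/2$.

\begin{proposition}[\cite{HZ,GHJ}]\label{prop:input}
For a surface $S$ with $\gamma=2-\chi(S)$ and $q>\chi(S)$ marked points,
\[
\co(P\Gamma(S,q))=(-1)^q(\gamma+q-3)!\;c(S),
\]
where
\[
c(X_{\gamma/2}^+)=\frac{(\gamma-1)B_\gamma}{2\,\gamma!},\qquad
c(X_\gamma^-)=\frac{(1-2^{\gamma-2})B_{\gamma-1}}{2\,(\gamma-1)!}.
\]
\end{proposition}

\begin{remark}
Our normalization differs from those of the sources. The orientable value is half of the one in \cite{HZ}, because we allow reversal of orientation. For $\gamma\ge2$ and $q\ge1$, Theorem~2.1 and Lemma~2.3 of \cite{GHJ} give
\[
\sum_M\frac{(-1)^{E(M)-q}}{|\mathrm{Aut}\,M|}=(-1)^{q-1}(\gamma+q-3)!\;c(X_\gamma^-),
\]
where $M$ runs over the maps on $X_\gamma^-$ with $q$ labelled faces and all vertex degrees at least $3$, and $E(M)$ is the number of edges. The cell of $M$ in the spine of the moduli space has dimension $3\gamma-6+3q-E(M)$. So $\co$ is $(-1)^\gamma$ times this sum, which vanishes for even $\gamma$. The factor $(-1)^\gamma$ is absent from the statement in \cite{GHJ}; it is confirmed by $\co(GL_2(\Z))=-1/24$. The cases $q=0$ and $\gamma=1$ follow from Birman's exact sequence, which gives $\co(P\Gamma(S,q+1))=(\chi(S)-q)\,\co(P\Gamma(S,q))$, and from the fact that $P\Gamma(X_1^-,2)$ has order $4$ \cite{Kor}.
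\end{remark}

From now on $\doteq$ denotes equality up to terms of degree at most $\chi(X)=l\chi(O)$. For $\chi(X)<0$ it is ordinary equality.

\begin{proposition}\label{prop:weight}
Suppose that $j+r\ge2$. Let $\alpha$ be the number of permutations of the branch points that preserve their indices. Then
\[
w_l(O)\doteq\frac{(-1)^{h+r}(j+r-2)!\;c(S)}{h!\,\alpha}\,(1+p_l)^{1-j-r}\prod_{i=1}^r(1+p_{l/m_i}).
\]
\end{proposition}

\begin{proof}
Remove from $O$ the branch points and the interior points of $D$. What remains has negative Euler characteristic, so Dehn twists along its boundary circles have infinite order. Suppose that $D$ meets $b\ge1$ mirror circles. Forgetting the points of $D$ on the mirrors maps $\Gamma(O,D)$ onto a subgroup of finite index in a mapping class group. The kernel contains the group $\Z^b$ of twists along these circles with finite index. Hence $\co(\Gamma(O,D))=0$.

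Now let $D$ avoid the mirrors and contain $a$ points in general position. Collapsing the mirrors identifies $\Gamma(O,D)$ with a subgroup of $\Gamma(S,h+r+a)$ containing the pure group. The index of the pure group in it is $h!\,a!$ times the number of permutations of the branch points that preserve their indices and $D$. Summing over the ways to mark branch points therefore gives the factor $\alpha^{-1}\prod_i(1+p_{l/m_i})$. By Proposition \ref{prop:input}, the sum over $a$ is
\[
\frac{c(S)}{h!}\sum_{a\ge0}(-1)^{h+r+a}\frac{(j+r+a-2)!}{a!}\,p_l^a
=\frac{c(S)}{h!}(-1)^{h+r}(j+r-2)!\,(1+p_l)^{1-j-r}.\qedhere
\]
\end{proof}

We turn to the epimorphisms. Let $\Hom$ and $\Hom^+$ be defined like $\Epi$ and $\Epi^+$, but without surjectivity. The image of a sign-preserving homomorphism from an admissible orbifold contains an odd element, so it has odd index. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
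\Epi(O,\Z_l)=\sum_{kd=l}\mu(k)\Hom(O,\Z_d),\qquad
\Epi^+(O,\Z_{2l})=\sum_{\substack{kd=l\\k\text{ odd}}}\mu(k)\Hom^+(O,\Z_{2d}).
\end{equation}
The next counts are those of \cite[Section~3]{KO}. We include the proof because the parity conditions are essential for us. (In the 2017 preprint one of them is stated as ``odd'' where the proof gives ``even''.)

\begin{proposition}\label{prop:hom}
Let $O$ be admissible. Both $\Hom(O,\Z_d)$ and $\Hom^+(O,\Z_{2d})$ vanish unless all $m_i$ divide $d$. If they all do, put $\varepsilon=(-1)^{\sum d/m_i}$. Then each number equals $d^{\,j}\prod_i\varphi(m_i)$ times the following factor.
\begin{center}
\begin{tabular}{l|cc|cc}
 &\multicolumn{2}{c|}{$\Hom(O,\Z_d)$}&\multicolumn{2}{c}{$\Hom^+(O,\Z_{2d})$}\\
 &$d$ odd&$d$ even&$d$ odd&$d$ even\\\midrule
$h\ge1$&$0$&$1$&$1$&$0$\\
$h=0$&$1$&$1+\varepsilon$&$1$&$1+(-1)^\gamma\varepsilon$
\end{tabular}
\end{center}
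\end{proposition}

\begin{proof}
In both cases $\theta(x_i)$ is an element of order $m_i$ in a cyclic group of order $d$, namely $\Z_d$ or $2\Z_{2d}$. This gives the divisibility condition and the factor $\prod\varphi(m_i)$.

Let $h\ge1$. Each $c_k$ goes to the element of order $2$. In $\Z_d$ it exists when $d$ is even, and in $\Z_{2d}$ it has the right sign when $d$ is odd. Each of the $j$ generators $a_1,\dots,a_\gamma,e_1,\dots,e_{h-1}$ has $d$ possible images. The long relation then determines $\theta(e_h)$, which is automatically even in the sign-preserving case.

Let $h=0$. Choose the images of $a_1,\dots,a_{\gamma-1}$ in $d^{\,j}$ ways. For even $d$, an element of order $m_i$ in $\Z_d$ has the parity of $d/m_i$. In $\Z_d$ we must solve $2\sum\theta(a_k)=-\sum\theta(x_i)$ for $\theta(a_\gamma)$. There is one solution if $d$ is odd, and there are $1+\varepsilon$ if $d$ is even. In the sign-preserving case write $\theta(x_i)=2y_i$, where $y_i\in\Z_d$ has order $m_i$. The relation becomes $\sum\theta(a_k)+\sum y_i\equiv0\pmod d$, and it leaves two values for $\theta(a_\gamma)$ in $\Z_{2d}$. For odd $d$ exactly one of them is odd. For even $d$ both are odd if $\gamma+\sum d/m_i$ is even, and neither is odd otherwise.
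\end{proof}

\section{Summation for the four surfaces with $\chi\ge0$}

By \eqref{eq:RH}, the admissible orbifolds with $\chi(O)>0$ are the projective plane $\mathsf P(m)$ and the disk $\mathsf D(m)$ with one branch point of index $m$, where $m=1$ means no branch point. Both have $\chi(O)=1/m$. Those with $\chi(O)=0$ are the annulus $\mathsf A$, the M\"obius band $\mathsf B$, the Klein bottle $\mathsf K$, and $\mathsf P(2,2)$ and $\mathsf D(2,2)$. Only the last two are covered by Proposition \ref{prop:weight}. For the others, marked points on the mirrors do contribute.

\begin{proposition}\label{prop:smallweights}
We have $w_l(\mathsf K)=0$ and
\begin{gather*}
w_l(\mathsf P(m))\doteq\frac{1+p_{l/m}}4\log(1+p_l),\qquad
w_l(\mathsf D(m))\doteq\frac{1+p_{l/m}}2\log\frac{1+p_l}{1-p_{l/2}},\\
w_l(\mathsf A)=w_l(\mathsf B)=\frac14\log\frac{1+p_l}{(1-p_{l/2})^2}.
\end{gather*}
\end{proposition}

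\begin{proof}
First let $D$ avoid the mirrors. We argue as in Proposition \ref{prop:weight}, with $c(X_0^+)=-1/2$, $c(X_1^-)=1/4$ and $c(X_2^-)=0$. If $j+r=1$, the sum over $a$ is
\[
\sum_{a\ge1}(-1)^a\frac{(a-1)!}{a!}p_l^a=-\log(1+p_l).
\]
If $j+r=0$, which is the case $m=1$, it is
\[
\sum_{a\ge2}(-1)^a\frac{(a-2)!}{a!}p_l^a=(1+p_l)\log(1+p_l)-p_l,
\]
and the last term has degree $l\chi(O)$. Multiplying by $(-1)^{h+r}c(S)/h!$, and by $1+p_{l/m}$ if there is a branch point, we get the terms with $\log(1+p_l)$.

Now let $D$ have $b\ge1$ points on the mirrors. As before, the contribution is zero if removing the branch points and the interior points of $D$ leaves negative Euler characteristic. It is also zero if both circles of $\mathsf A$ carry marked points, since the group is then virtually $\Z$. There remain the disk with at most one distinguished interior point, and $\mathsf A$ and $\mathsf B$ with none, with all $b$ points on one circle. In these cases a mapping class is determined by its restriction to that circle, and $\Gamma(O,D)$ is dihedral of order $2b$. This gives $\sum_bp_{l/2}^b/(2b)=-\frac12\log(1-p_{l/2})$. For the disk there is a further factor $1+p_{l/m}$, according to whether its centre is marked.
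\end{proof}

\begin{theorem}\label{th:small}
Up to terms of degree at most $1$, $0$, $2$ and $0$ respectively,
\begin{align*}
\E(X_1^-)&\doteq(1+p_1)\Bigl(\sum_{l\text{ odd}}\frac{\varphi(l)}{4l}\log(1+p_l)+\sum_{l\text{ even}}\frac{\varphi(l)}{2l}\log\frac{1+p_l}{1-p_{l/2}}\Bigr),\\
\E(X_2^-)&\doteq\frac{(1+p_1)^2}{4(1+p_2)}+\sum_{l\text{ even}}\frac{\varphi(l)}{2l}\log\frac{1+p_l}{(1-p_{l/2})^2},\\
R_0&\doteq(1+p_2)\Bigl(\sum_{m\ge1}\frac{\varphi(2m)}{4m}\log(1+p_{2m})+\sum_{m\text{ odd}}\frac{\varphi(m)}{2m}\log\frac{1+p_{2m}}{1-p_m}\Bigr),\\
R_1&\doteq\sum_{m\text{ odd}}\frac{\varphi(m)}{2m}\log\frac{1+p_{2m}}{(1-p_m)^2}.
\end{align*}
\end{theorem}

\begin{proof}
The groups of $\mathsf P(m)$ and $\mathsf D(m)$ are $\Z_{2m}$ and $\Z_m\times\Z_2$. A covering by the sphere has $l=2m$ and is given by an isomorphism. There are $\varphi(2m)$ of these for $\mathsf P(m)$, and the same number for $\mathsf D(m)$ if $m$ is odd. A covering by the projective plane has $l=m$. There are $\varphi(m)$ of these for $\mathsf P(m)$ if $m$ is odd and for $\mathsf D(m)$ if $m$ is even, and none otherwise.

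For $\mathsf A$ and $\mathsf B$ the number $l$ must be even, and \eqref{eq:mobius} gives $2\varphi(l/2)$ epimorphisms. Half of them preserve the sign if $l/2$ is odd, and none does if $l/2$ is even. In both cases $\varphi(l)$ of them give the Klein bottle. For $\mathsf D(2,2)$ and $\mathsf P(2,2)$ the relations force $l=2$. There are one and two epimorphisms respectively, and none preserves the sign. The two weights are $\frac14$ and $\frac18$ times $(1+p_1)^2/(1+p_2)$. Substituting all this into Theorem \ref{th:reduction} gives the four formulas.
\end{proof}

\section{Summation for an arbitrary surface}

Let $\chi(X)<0$. Then $j+r\ge2$ by \eqref{eq:RH}, so Proposition \ref{prop:weight} applies to every quotient. For $h\ge1$ the numbers in Proposition \ref{prop:hom} depend on $S$ and $h$ only through $j$. We can therefore add up all orbifolds with the same $j$ and the same branch indices.

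\begin{lemma}\label{lem:collapse}
For every $j\ge0$,
\[
\sum_{\substack{S,\ h\ge1\\ \gamma+h=j+1}}\frac{(-1)^h}{h!}\,c(S)=2^{j-1}\frac{B_j}{j!},
\]
where $S$ runs over both orientable and non-orientable surfaces.
\end{lemma}

\begin{proof}
Proposition \ref{prop:input} and the definition of $B_j$ give
\[
\sum_{S\text{ non-orientable}}c(S)x^\gamma=\frac{x^2}{4\sinh x},\qquad
\sum_{S\text{ orientable}}c(S)x^\gamma=-\frac{x^2}{8\sinh^2(x/2)}.
\]
Add the two series and multiply by $e^{-x}-1$. The result is
\[
-\frac{x^2}{2(e^x+1)}+\frac{x^2}{2(e^x-1)}=\frac{x^2}{e^{2x}-1}=\sum_{j\ge0}2^{j-1}\frac{B_j}{j!}\,x^{j+1}.\qedhere
\]
\end{proof}

For integers $d,\nu\ge1$ define
\begin{equation}\label{eq:P}
P_{d,\nu}=\sum\frac{(-1)^r(j+r-2)!\,B_j\,d^{\,j-1}}{j!\;r!}\,(1+p_d)^{1-j-r}\prod_{i=1}^r\varphi(m_i)(1+p_{d/m_i}).
\end{equation}
The sum is over all $j,r\ge0$ and all ordered tuples $(m_1,\dots,m_r)$ of divisors $m_i\ge2$ of $d$ such that
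\begin{equation}\label{eq:nu}
d(j-1)+\sum_{i=1}^r\Bigl(d-\frac d{m_i}\Bigr)=\nu .
\end{equation}
Let $Q_{d,\nu}$ be the same sum with $(2d)^{j-1}$ in place of $d^{\,j-1}$. A positive number of the form $j-1+\sum(1-1/m_i)$ is at least $1/6$, so both sums are empty for $d>6\nu$. For odd $\nu$ put
\begin{align*}
H_\nu&=\frac12\sum_{d\text{ odd}}(P_{d,\nu}-Q_{d,\nu})+\sum_{d\text{ even}}Q_{d,\nu},\\
K_\nu&=\frac12\sum_{d\text{ odd}}(P_{d,\nu}+Q_{d,\nu})+\sum_{d\text{ even}}(P_{d,\nu}-Q_{d,\nu}),
\end{align*}
and for even $\nu$ put
\[
H_\nu=\sum_{d\text{ even}}P_{d,\nu},\qquad K_\nu=\sum_{d\text{ odd}}P_{d,\nu}.
\]
Finally, let $\psi_k$ be the substitution $p_i\mapsto p_{ki}$.

\begin{theorem}\label{th:main}
For $g\ge2$ and $g\ge3$ respectively,
\begin{equation}\label{eq:main}
R_g=\sum_{\substack{k\mid g-1\\k\text{ odd}}}\frac{\mu(k)}k\,\psi_{2k}K_{(g-1)/k},\qquad
\E(X_g^-)=\sum_{k\mid g-2}\frac{\mu(k)}k\,\psi_kH_{(g-2)/k}-\frac12R_{g/2},
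\end{equation}
where the last term is omitted for odd $g$. Setting all $p_i=0$ gives $\chi(\M_g(\R))$ and $e(\Gamma(X_g^-))$.
\end{theorem}

\begin{proof}
Substitute \eqref{eq:mobius} into Theorem \ref{th:reduction} and write $l=kd$. By Proposition \ref{prop:hom} all $m_i$ divide $d$. Then \eqref{eq:RH} becomes \eqref{eq:nu}, with $k\nu=g-1$ in the case of \eqref{eq:redR} and $k\nu=g-2$ in the case of \eqref{eq:redE}. Summing over ordered tuples of indices replaces the factor $1/\alpha$ of Proposition \ref{prop:weight} by $1/r!$.

Fix $k$, $d$, $j$ and the tuple, and sum over $S$ and $h$. By Lemma \ref{lem:collapse}, the coefficients $(-1)^hc(S)/h!$ of the orbifolds with mirrors add up to $2^{j-1}B_j/j!$. The only admissible orbifold without mirrors has $S=X_{j+1}^-$ and coefficient $\frac12(1-2^{j-1})B_j/j!$. This vanishes for odd $j$, so we may put $(-1)^\gamma=-1$ in Proposition \ref{prop:hom}. The total is therefore $\mu(k)/k$ times the corresponding term of $\psi_kP_{d,\nu}$ in the case of \eqref{eq:redE}, or of $\psi_{2k}P_{d,\nu}$ in the case of \eqref{eq:redR}, multiplied by the following factor.
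\begin{center}
\begin{tabular}{l|cc}
 &$d$ odd&$d$ even\\\midrule
in \eqref{eq:redE}&$\frac12(1-2^{j-1})$&$2^{j-1}+\frac12(1+\varepsilon)(1-2^{j-1})$\\[1mm]
in \eqref{eq:redR}&$\frac12(1+2^{j-1})$&$\frac12(1-\varepsilon)(1-2^{j-1})$
\end{tabular}
\end{center}
The factor $2^{j-1}$ turns $P$ into $Q$. For even $d$, equation \eqref{eq:nu} gives $\varepsilon=(-1)^\nu$. For odd $d$ it gives $\nu\equiv j-1\pmod2$. So if $d$ is odd and $\nu$ is even, only $j=1$ contributes and $P_{d,\nu}=Q_{d,\nu}$. The two rows now give $H_\nu$ and $K_\nu$.
\end{proof}

\begin{corollary}
Consider real curves of genus $g\ge2$ with $k$ ovals. The Euler characteristic of their moduli space is the coefficient of $y^k$, after the substitution $p_i=y^i$, in $\E(X^-_{g+1-k})$ for non-separating curves, and in $\frac12(G_{g'}+R_{g'})$ with $2g'=g+1-k$ for separating curves.
\end{corollary}

This follows from \eqref{eq:spec} and \eqref{eq:orient}. Theorems \ref{th:small} and \ref{th:main} supply the series $\E(X_g^-)$ and $R_g$ in every genus.

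\section{Growth of the Euler characteristic with the genus}

The formulas \eqref{eq:main} are combinations, with bounded coefficients, of terms $\psi_kP_{d,\nu}$ and $\psi_kQ_{d,\nu}$ in which $k\nu=-\chi(X)$. Call $kd$ the \emph{level} of such a term. It is the order of the symmetries that the term accounts for.

\begin{lemma}\label{lem:tail}
Let $v=-\chi(X)$. The terms of level at least $L$ contribute at most $C^v(\lfloor v/L\rfloor+1)!$ in absolute value to the constant term and to the coefficient of $p_1$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
From \eqref{eq:nu} and $d\le6\nu$ we get $j\le\nu/d+1\le7\nu/d$ and $r\le2(\nu+d)/d\le14\nu/d$. In particular $j\le v/L+1$, and $(2d)^{j+r}$ is at most exponential in $\nu$. The sum of $\prod\varphi(m_i)$ over all tuples of length $r$ is at most $d^{\,r}$. Moreover $|B_j|\le j!$ and $(j+r-2)!/r!\le2^{j+r}j!$. Taking the coefficient of $p_1$ costs a factor of at most $j+r+1$, and the number of choices of $k,d,j,r$ is polynomial in $v$.
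\end{proof}

For even $g$ put
\[
A_g=\frac{(g/2-2)!\;e^{\sqrt{\pi g}/2}}{2\pi^{g/2}},\qquad
\vartheta_g=\frac{\sqrt{\pi g}}2+\frac\pi8-\frac{\pi g}4 .
\]

\begin{theorem}\label{th:asym}
For odd $g\to\infty$ we have $e(\Gamma(X_g^-))\sim(-1)^{(g-1)/2}(g-3)!/(2\pi^{g-1})$. For even $g\to\infty$,
\begin{align*}
e(\Gamma(X_g^-))&=-A_g\bigl(\cos\vartheta_g+O(g^{-1/2})\bigr),\\
e(\Gamma(X_g^-,1))&=-A_g\sqrt{\pi g/2}\,\bigl(\cos(\vartheta_g+\pi/4)+O(g^{-1/2})\bigr).
\end{align*}
\end{theorem}

\begin{proof}
We use $B_j/j!=-2\zeta(j)(2\pi i)^{-j}$ for even $j\ge2$. For odd $g$, the terms of level $1$ give
\[
\frac{(1-2^{g-2})B_{g-1}}{2(g-1)(g-2)}.
\]
This has the stated asymptotics, and the other terms are negligible by Lemma \ref{lem:tail}.

Let $g=2N+2$. We need the constant term of $\E(X_g^-)$ and the coefficient of $p_1$. There are no terms of level $1$. The terms of level at least $3$ are $O((N-1)!\,\pi^{-N})$ by Lemma \ref{lem:tail}. The terms of level $2$ with $d=1$ do not involve $p_1$, and their constant terms are $O(2^N|B_{N+1}|/N^2)$, which obeys the same bound. There remains $P_{2,2N}$, in which $r=2s$ and $j=N+1-s$. Put $\beta_j=2^{j-1}B_j/j!$ for $j\ge0$ and $\beta_j=0$ for $j<0$. The constant term and the coefficient of $p_1$ in $P_{2,2N}$ are
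\[
T_0=\sum_{s\ge0}\frac{(N+s-1)!}{(2s)!}\,\beta_{N+1-s},\qquad
T_1=\sum_{s\ge0}2s\,\frac{(N+s-1)!}{(2s)!}\,\beta_{N+1-s}.
\]
Uniformly over all integers $j$,
\begin{equation}\label{eq:beta}
\beta_j=-\operatorname{Re}(\pi i)^{-j}+O((2\pi)^{-j}).
\end{equation}
Let $U$ be a random variable with density $u^{N-1}e^{-u}/(N-1)!$ on $u>0$. Then
\begin{align*}
F_0(z)&:=\sum_s\frac{(N+s-1)!}{(2s)!}z^{2s}=(N-1)!\;\mathbb E\cosh(z\sqrt U),\\
F_1(z)&:=zF_0'(z)=(N-1)!\;\mathbb E\bigl[z\sqrt U\sinh(z\sqrt U)\bigr].
\end{align*}

The density of $\xi=\sqrt U-\sqrt N$ at $y>-\sqrt N$ is proportional to the exponential of
\[
(2N-1)\log(1+y/\sqrt N)-2\sqrt N\,y-y^2 .
\]
This expression is always at most $|y|-y^2$. For $|y|\le N^{1/6}$ it equals $-2y^2+O((|y|+|y|^3)/\sqrt N)$. Hence for fixed complex $z$ we have $\mathbb Ee^{z\xi}=e^{z^2/8}+O(N^{-1/2})$ and $\mathbb E|\xi e^{z\xi}|=O(1)$. For fixed $z$ with $\operatorname{Re}z>0$ and $a\in\{0,1\}$ it follows that
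\begin{equation}\label{eq:F}
F_a(z)=\tfrac12(N-1)!\,(z\sqrt N)^a\,e^{z\sqrt N+z^2/8}\bigl(1+O(N^{-1/2})\bigr).
\end{equation}
By \eqref{eq:beta},
\[
T_a=-\operatorname{Re}\bigl[(\pi i)^{-N-1}F_a(\sqrt{\pi i})\bigr]+O\bigl((2\pi)^{-N}F_a(\sqrt{2\pi})\bigr),
\]
where $\sqrt{\pi i}=(1+i)\sqrt{\pi/2}$. By \eqref{eq:F} the error is $O((N-1)!\,\pi^{-N})$. It remains to insert \eqref{eq:F} into the main term and to use $\sqrt{\pi N/2}=\sqrt{\pi g}/2+O(g^{-1/2})$.
\end{proof}

Write $b(G)=\sum_i\dim H^i(G;\Q)$.

\begin{corollary}\label{cor:betti}
\begin{itemize}
\item[(a)] For odd $g$ we have $b(\Gamma(X_g^-))\ge g^{(1-o(1))g}$. For $g\equiv3\pmod4$ the same bound holds for the cohomology of odd degree alone.
\item[(b)] For even $g$ outside a set with $O(\sqrt x)$ elements up to $x$, we have $b(\Gamma(X_g^-))\ge g^{(1/2-o(1))g}$.
\item[(c)] For all $g$, and uniformly in $n\ge1$, we have $b(P\Gamma(X_g^-,n))\ge g^{(1/2-o(1))g}$.
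\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is immediate. In (b), we have $|e(\Gamma(X_g^-))|\ge A_g/\sqrt g$ unless $\cos\vartheta_g=O(g^{-1/2})$. Since $g$ is even, this forces $\sqrt{\pi g}/2+\pi/8$ to lie within $O(g^{-1/2})$ of a multiple of $\pi/2$. Each multiple accounts for $O(1)$ values of $g$, and only $O(\sqrt x)$ multiples occur for $g\le x$.

For (c), forgetting a marked point gives a fibration of classifying spaces whose fibre is a surface, possibly punctured, of nonzero Euler characteristic. By the Becker--Gottlieb transfer \cite{BG}, it induces an injection in rational cohomology. So $b(P\Gamma(X_g^-,n))$ is at least both $|e(\Gamma(X_g^-))|$ and $|e(\Gamma(X_g^-,1))|$. For odd $g$ we use (a). For even $g$, one of $|\cos\vartheta_g|$ and $|\cos(\vartheta_g+\pi/4)|$ is at least $\sin(\pi/8)$.
\end{proof}

The cohomology of $\Gamma(X_g^-)$ vanishes above degree $\dim\T=3g-6$. Hence the subalgebra generated by the stable classes of \cite{Wahl} has dimension $e^{O(\sqrt g)}$, which is negligible in cases (a) and (b).

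For the real locus of $\M_g$ the difference between the two parities is much greater.

\begin{theorem}\label{th:real}
As $g\to\infty$,
\[
\chi(\M_g(\R))\sim
\begin{cases}
(-1)^{g/2+1}\,(g-2)!/(2\pi^g),&g\text{ even},\\
2^{(g-1)/2}/(g-1),&g\equiv3,5,7\pmod8,\\
-3\cdot2^{(g-1)/2}/(g-1),&g\equiv1\pmod8 .
\end{cases}
\]
\end{theorem}

\begin{proof}
Set all $p_i=0$. For even $g$, the terms of level $2$ in $R_g$ give $(1+2^{g-1})B_g/(2g(g-1))$. All other terms have level at least $4$ and are negligible by Lemma \ref{lem:tail}.

For odd $g$ only $K_\nu$ with even $\nu$ occur. These involve only odd $d$ and $j=1$, so \eqref{eq:P} gives
\[
K_\nu=\frac12\,[t^\nu]\sum_{d\text{ odd}}\log(1+u_d(t)),\qquad
u_d(t)=\sum_{m\mid d,\ m\ge2}\varphi(m)\,t^{d-d/m}.
\]
Here $u_1=0$, $u_3=2t^2$, $u_5=4t^4$, $u_7=6t^6$ and $u_9=2t^6+6t^8$. Let $|t|\le0.72$. Then $|u_7|<0.84$ and $|u_9|<0.72$, and for odd $d\ge11$ we have $|u_d|\le(d-1)\,0.72^{2d/3}<0.9$. So the sum over $d\ge7$ is analytic and bounded in this disk, and it contributes $O(0.72^{-\nu})$. This is exponentially smaller than $2^{\nu/2}$. The term $d=3$ contributes $(-1)^{\nu/2-1}2^{\nu/2}/\nu$. The term $d=5$ contributes $2(-1)^{\nu/4-1}2^{\nu/2}/\nu$ if $4\mid\nu$, and $0$ otherwise. Their sum for $\nu=g-1$ is the stated expression. The terms of \eqref{eq:main} with $k\ge3$ add only $O(2^{g/6})$.
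\end{proof}

\section*{Conclusion}

Theorems \ref{th:small} and \ref{th:main}, together with the known series $G_g$, give the ordinary Euler characteristic of the mapping class group of every surface with marked points, and so of every component of the moduli space of real curves. Table \ref{tab} lists the first values without marked points. The values of $\chi(\M_g(\R))$ for $g=2,3,4$ agree with the known rational cohomology of $\M_g$ (see \cite{Loo,Tom}), with conjugation acting on a class of type $\Q(-k)$ by $(-1)^k$.

One case of the growth question is not settled here. For closed surfaces, our estimate gives no lower bound at the sparse set of even $g$ where $\cos\vartheta_g$ is as small as the error term. We do not know whether Corollary \ref{cor:betti}(b) holds without exceptions.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccccc}
\toprule
$\nu$&1&2&3&4&5&6&7&8\\\midrule
$H_\nu$&$1$&$2$&$7/3$&$5/2$&$11/5$&$11/3$&$15/7$&$23/4$\\
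$K_\nu$&$1$&$1$&$7/3$&$1$&$21/5$&$16/3$&$29/7$&$-3$\\\midrule
$e(\Gamma(X^-_{\nu+2}))$&$1$&$1$&$2$&$1$&$2$&$1$&$2$&$4$\\
$\chi(\M_{\nu+1}(\R))$&$1$&$1$&$2$&$1$&$4$&$5$&$4$&$-3$\\
\bottomrule
\end{tabular}
\caption{Constant terms of $H_\nu$ and $K_\nu$, and the resulting Euler characteristics}
\label{tab}
\end{table}

\end{document}
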